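\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\minihead}[1]{\subsubsection*{#1}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{prooflike}[1]{\begin{trivlist}\item\textbf{#1}\ }{\end{trivlist}}
\newenvironment{proof}{\begin{prooflike}{Proof}}{\end{prooflike}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}
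\newtheorem{preexample}[thm]{Example}
\newenvironment{example}[1]{\begin{preexample}[#1]\upshape}{\end{preexample}}

\begin{document}
\sloppy

\title{Dense spectra of complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Evaluate all the integer polynomials of height at most $m$ at a fixed number
$\beta$ with $|\beta| > 1$.  When are the values dense?  For real $\beta$ this
is a problem of Erd\H{o}s, Jo\'o and Komornik, solved by Feng.  We treat
non-real $\beta$.  If $m \geq |\beta|^2 + |\beta + \bar\beta|$, the values are
dense in $\C$ exactly when $\beta$ is not a complex Pisot number.  Hence for
every non-Pisot $\beta$, the least height giving density lies between
$(|\beta| - 1)^2$ and $(|\beta| + 1)^2$.  Height $1$ is enough for every
non-real $\beta$ with $1 < |\beta| \leq 2^{1/8}$.

We also evaluate at several numbers simultaneously.  We find the closure of
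the set of values as soon as $m + 1$ exceeds $2\pi$ times the product of their
moduli.  Apart from the constant, this bound is optimal in every dimension.

\bigskip

\tableofcontents


\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Choose finitely many distinct powers of $2$, give each one a sign, and add
them up.  The possible outcomes are the integers.  With powers of the golden
ratio the outcomes are less evenly spaced, but they still keep a definite
distance from one another.  With powers of $\sqrt{2}$ they are dense.

The general rule is known.  For a real number $q > 1$ and an integer $m \geq
1$, let $Y_m(q)$ be the set of values at $q$ of the polynomials with
coefficients in $\{-m, \ldots, m\}$.  Feng~\cite{Feng} proved that $Y_m(q)$ is
dense in $\R$ if and only if $q < m + 1$ and $q$ is not a Pisot number.  So
there are just two obstacles to density: a shortage of digits, and an
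arithmetic accident.

Now replace $q$ by a non-real number $\beta$ with $|\beta| > 1$.  Both
obstacles are still present.  The accident is that $\beta$ may be a
\demph{complex Pisot number}: an algebraic integer whose conjugates, other
than $\beta$ and $\bar\beta$, all have modulus less than $1$.  As for the
digits, multiplication by $\beta$ scales area by $|\beta|^2$, so one expects
to need about that many.  Indeed, if $m + 1 > |\beta|^2$ then the pigeonhole
principle produces nonzero polynomials of height at most $m$ that are
arbitrarily small at $\beta$.  The trouble is that they might vanish there.
The problem is to show that they can be small without vanishing, unless
$\beta$ is Pisot.

We show this whenever
\[
m \geq |\beta|^2 + |\beta + \bar\beta|,
\]
and deduce that $Y_m(\beta)$ is then dense in $\C$.  The bound takes no
account of the degree of $\beta$, or of how close its other conjugates are to
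the unit circle.  It is asymptotically right for every non-Pisot $\beta$,
since $Y_m(\beta)$ is never dense when $m < (|\beta| - 1)^2$.

Evaluating a real polynomial at $\beta$ is the same as evaluating it at both
$\beta$ and $\bar\beta$, and the argument is most naturally carried out for an
arbitrary finite set of numbers.  It rests on a self-affine set, the attractor
made of all fractional expansions with digits $0, \ldots, m - 1$.  Suppose
that this attractor has positive volume.  Then those digits already produce,
up to a constant factor, as many sums as there is room for.  If the sums stay
separated when the digit $m$ is allowed too, the new digit has increased their
number by only a bounded factor.  By Pl\"unnecke's inequality, so does any
fixed number of new digits.  But with plenty of digits it is easy to detect a
failure of the Pisot condition.

One thing that we do not obtain is the exact threshold.  I expect that for
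non-real, non-Pisot $\beta$, the condition $m + 1 > |\beta|^2$ is already
sufficient.  This remains unproved in general when $\beta$ is a root of a
polynomial of height at most $m$ and $|\beta|^2 - 1 < m < |\beta|^2 + |\beta +
\bar\beta|$.  On the real line our method requires $m \geq q$, one digit more
than Feng's.

The definitions are in~\S\ref{sec:spectra}, and the results are stated
in~\S\ref{sec:summary}.

\paragraph*{Related work}
The real problem comes from Erd\H{o}s, Jo\'o and Komornik~\cite{EJK}.
Bugeaud~\cite{Bug} characterized Pisot numbers by the condition that $0$ is
isolated in $Y_m(q)$ for all $m$, and Erd\H{o}s and Komornik~\cite{EK} gave
explicit heights.  Akiyama and Komornik~\cite{AK} determined when $Y_m(q)$ has
an accumulation point, and Feng~\cite{Feng} showed that it is then dense.
These last two proofs use the fact that the attractor is an interval.  In
higher dimensions the attractor is usually a fractal.

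For non-real $\beta$, the closest earlier result that I know is due to
Za\"{\i}mi~\cite{Zai}: $\beta$ is a complex Pisot number if and only if $0$ is
isolated in $Y_m(\beta)$ for \emph{every} $m$.  Our theorem replaces this
infinite list of conditions by a single one, at an asymptotically optimal
height.  Complex spectra have also been studied by Hejda and
Pelantov\'a~\cite{HP}, and by Frougny and Pelantov\'a~\cite{FP}, who relate
their accumulation points to finite automata.  The quantity $|\beta|^2 +
|\beta + \bar\beta|$ occurs in~\cite{FPPS} as a bound on the number of digits
needed for on-line arithmetic.

Several ingredients have known ancestors.  Lemma~\ref{lemma:pisot} is Garsia's
separation argument~\cite{Gar}, and~\S\ref{sec:closures} extends an
observation of Drobot~\cite{Dro}.  Choosing signs so as to make a conjugate
large, as in Lemma~\ref{lemma:steer}, is a device from~\cite{EK,AK}.  The
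splitting into even and odd powers is standard in this subject;
see~\cite{EK,SS}.  Breuillard and Varj\'u~\cite{BV} use entropy inequalities
of Pl\"unnecke type to compare the growth of such sums with the Mahler
measure.  Appendix~\ref{app:rounding} combines the total variation method of
Guo, Fang and Lu~\cite{GFL} (see also Karingula and Lovett~\cite{KL}) with the
induction by projections of Banaszczyk and Szarek~\cite{BS}.

\paragraph*{Notation and terminology}
Polynomials are written in the variable $t$.  The \demph{height} of a
polynomial is the largest absolute value of its coefficients.  For a monic
real polynomial $Q = t^e + q_1 t^{e - 1} + \cdots + q_e$, put
\[
L(Q) = |q_1| + \cdots + |q_e|.
\]
For subsets $A$ and $E$ of an abelian group, $A + E$ is the set of sums $a +
e$, and $E^{(h)}$ is the $h$-fold sum $E + \cdots + E$.  A finite set $A$ has
$|A|$ elements.  Lebesgue measure is written $\vol$; its normalization will
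never matter.  Throughout, $m$ is a positive integer.


\section{Spectra}
\label{sec:spectra}

Two examples will show what the general definitions have to accommodate.

\minihead{One complex number}

The values of integer polynomials at $1 + i$ are Gaussian integers, so they
form a discrete set, whatever the height.  Thus, a conjugate outside the unit
disc need not spoil discreteness.  The conjugate $1 - i$ is harmless because
the value there can be read off continuously from the value at $1 + i$.

\minihead{Two real numbers}

The set $Y_1(\sqrt{2})$ is all of $\Z + \Z\sqrt{2}$, and so is
$Y_1(-\sqrt{2})$.  Both are dense.  Nevertheless, the pairs $(f(\sqrt{2}),
f(-\sqrt{2}))$ form a lattice in $\R^2$.  So the Pisot condition should be
imposed on a set of numbers, and not on its members one by one.

\minihead{Abstractions}

\begin{defn}
A \demph{base} is a finite set $B$ of complex numbers of modulus greater than
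$1$, closed under complex conjugation.  It is \demph{Pisot} if its elements
are algebraic integers and each of their algebraic conjugates either belongs
to $B$ or has modulus less than $1$.
\end{defn}

We allow the empty base, which is Pisot.  A union of Pisot bases is Pisot, so
every base $B$ has a largest Pisot subbase, written $B_0$.

Given a base $B$, put
\[
d = |B|,
\qquad
P = \prod_{\beta \in B} (t - \beta),
\qquad
M = \prod_{\beta \in B} |\beta|.
\]
The values on $B$ of a real polynomial form a point of the $d$-dimensional
real algebra
\[
V_B = \{ z \in \C^B \mid z_{\bar\beta} = \overline{z_\beta}
\textrm{ for all } \beta \in B \}
\cong \R[t]/(P).
\]
We give $V_B$ the maximum norm, and write $U_r$ for the closed ball of radius
$r$ about $0$.  Let $x = (\beta)_{\beta \in B} \in V_B$, so that the values of
$f$ on $B$ form the point $f(x)$.  Multiplication by $x$ scales volume by $M$,
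and multiplication by $x^{-1}$ is a contraction.  For each subbase $B' \sub B$
there is a projection $\pr\colon V_B \to V_{B'}$.

\begin{defn}
The \demph{spectrum} of $B$ of height $m$ is
\[
Y_m(B) = \{ f(x) \mid f \in \Z[t] \textrm{ has height at most } m \}.
\]
For an integer $k \geq 0$, the \demph{attractor} with largest digit $k$ is the
compact set
\[
T_k(B) = \Bigl\{ \sum_{j \geq 1} a_j x^{-j} \Bigm|
a_j \in \{0, \ldots, k\} \Bigr\}.
\]
\end{defn}

We drop $B$ from the notation when it is understood.  For non-real $\beta$, we
identify $V_{\{\beta, \bar\beta\}}$ with $\C$; the spectrum is then the set
$Y_m(\beta)$ of the Introduction.

Here are the two obstacles to density.

\begin{lemma}[Pisot bases]
\label{lemma:pisot}
If $B$ is Pisot then each bounded subset of $V_B$ contains only finitely many
points of $Y_m$.
\end{lemma}

\begin{proof}
Let $B^+$ be the set of all algebraic conjugates of elements of $B$, and let
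$p = \prod_{\gamma \in B^+} (t - \gamma) \in \Z[t]$.  Then $\Z[t]/(p)$ is a
lattice in $\R[t]/(p)$, a space on which $\max_{\gamma \in B^+} |f(\gamma)|$
is a norm.  If $f$ has height at most $m$ then $|f(\gamma)| \leq m/(1 -
|\gamma|)$ for all $\gamma \in B^+ \setminus B$.  So a bound on $\|f(x)\|$
leaves only finitely many possibilities for $f$ modulo $p$.
\done
\end{proof}

\begin{lemma}[Low heights]
\label{lemma:low}
If $m < \prod_{\beta \in B} (|\beta| - 1)$ then $0$ is isolated in $Y_m$.
\end{lemma}

\begin{proof}
Write $\Pi$ for the product, and choose $\varepsilon \in (0, 1)$ with $m +
\varepsilon < \Pi$.  Let $f \neq 0$ be an integer polynomial of height at most
$m$, and write $f = PG + r$ with $\deg r < d$.  Suppose that $\|f(x)\| =
\|r(x)\|$ is small enough to force $r$ to have height at most $\varepsilon$.
Then $f \neq r$, so $G$ has the same leading coefficient as $f$, a nonzero
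integer.  On the other hand, the Taylor coefficients of $1/P$ at $0$ have
absolute values summing to at most $1/\Pi$.  So $G = (f - r)/P$ has height at
most $(m + \varepsilon)/\Pi < 1$, a contradiction.
\done
\end{proof}


\section{Summary of results}
\label{sec:summary}

The main theorem says that once a suitable attractor has positive volume, the
Pisot subbase is the only obstacle left.  Write $B^2 = \{ \beta^2 \mid \beta
\in B \}$.

\begin{thm}[Closure of the spectrum]
\label{thm:main}
Let $B$ be a nonempty base.  Suppose that one of the following holds:
\begin{enumerate}
\item \label{item:digit}
$T_{m - 1}(B)$ has positive volume
\item \label{item:square}
the elements of $B$ have distinct squares, and $T_m(B^2)$ has positive volume.
\end{enumerate}
Then
\[
\overline{Y_m(B)} = \pr^{-1} \bigl( Y_m(B_0) \bigr).
\]
In particular, $0$ is isolated in $Y_m(B)$ if and only if $B$ is Pisot, and
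$Y_m(B)$ is dense if and only if $B$ has no nonempty Pisot subbase.
\end{thm}

The proof has three steps.  In~\S\ref{sec:closures} we reduce the description
of the closure to the question of whether $0$ is isolated.
In~\S\ref{sec:counting} we show that a non-Pisot base has too many sums when
the digits are large.  In~\S\ref{sec:digit} we bring the digits back down.

To use the theorem we need attractors of positive volume.  They are supplied
in~\S\ref{sec:attractors}.

\begin{thm}[Sufficient heights]
\label{thm:heights}
Let $B$ be a nonempty base.  Then $T_{m - 1}(B)$ has nonempty interior, so
that Theorem~\ref{thm:main} applies, in each of the following cases:
\begin{enumerate}
\item \label{item:length}
$m \geq L(Q)$ for some monic real multiple $Q$ of $P$
\item \label{item:mahler}
$m + 1 > 2\pi M$.
\end{enumerate}
\end{thm}

\begin{cor}[Least height]
\label{cor:least}
Let $B$ be a nonempty base with no nonempty Pisot subbase.  Then there is a
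least $m$ for which $Y_m(B)$ is dense, and it satisfies
\[
\prod_{\beta \in B} (|\beta| - 1) \leq m < \prod_{\beta \in B} (|\beta| + 1),
\qquad
m \leq 2\pi \prod_{\beta \in B} |\beta|.
\]
\end{cor}

\begin{proof}
The lower bound is Lemma~\ref{lemma:low}.  For the upper bounds, apply the two
theorems with heights $\lceil L(P) \rceil$ and $\lfloor 2\pi M \rfloor$,
noting that $1 + L(P) \leq \prod (|\beta| + 1)$.
\done
\end{proof}

In~\S\ref{sec:examples} we specialize to the plane.

\begin{thm}[One complex number]
\label{thm:plane}
Let $\beta$ be a non-real number with $|\beta| > 1$.
\begin{enumerate}
\item \label{item:plane-large}
If $m \geq |\beta|^2 + |\beta + \bar\beta|$, then $Y_m(\beta)$ is dense in
$\C$ if and only if $\beta$ is not a complex Pisot number.
\item \label{item:plane-small}
If $|\beta| \leq 2^{1/8}$, then $Y_1(\beta)$ is dense in $\C$.
\end{enumerate}
\end{thm}


\section{Closures}
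\label{sec:closures}

The result of this section holds at every height.  It depends on one simple
fact: two polynomials of height at most $m$ can be added without exceeding
that height, provided that they involve different powers of $t$.

\begin{propn}[The discrete part]
\label{propn:closure}
For every base $B$ and every $m$, there is a subbase $B_1 \sub B$ such that:
\begin{enumerate}
\item \label{item:cl-formula}
$\overline{Y_m(B)} = \pr^{-1} \bigl( \overline{Y_m(B_1)} \bigr)$
\item \label{item:cl-isolated}
$0$ is isolated in $Y_m(B_1)$
\item \label{item:cl-largest}
$B_1$ contains every subbase $B'$ for which $0$ is isolated in $Y_m(B')$.
\end{enumerate}
\end{propn}

\begin{proof}
For any base $B$, put
\[
Z_n(B) = \overline{x^n Y_m(B)},
\qquad
H(B) = \bigcap_{n \geq 0} Z_n(B).
\]
The sets $Z_n$ are decreasing and symmetric about $0$, and $Z_{n + 1} = x
Z_n$.  Hence $H = -H = xH$.

We first show that $H = \{0\}$ if and only if $0$ is isolated in $Y_m$.  If
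$0$ is isolated then the nonzero points of $Z_n$ have norm tending uniformly
to infinity with $n$, so $H = \{0\}$.  If not, take nonzero $y_i \in Y_m$ with
$y_i \to 0$, and let $n_i$ be least such that $\|x^{n_i} y_i\| \geq 1$.  Then
$n_i \to \infty$ and the points $x^{n_i} y_i$ are bounded.  Any limit point of
them is a nonzero element of $H$.

Next,
\begin{equation}
\label{eq:absorb}
Z_n + H = Z_n.
\end{equation}
For take $y \in x^n Y_m$, given by a polynomial of degree less than some $n' >
n$.  Then $y + x^{n'} Y_m \sub x^n Y_m$.  Taking closures gives $y + H \sub
Z_n$, and taking closures again gives~(\ref{eq:absorb}).

It follows that $H$ is a closed subgroup of $V_B$.  Like any closed subgroup,
it agrees near $0$ with the largest linear subspace $H^\circ$ that it
contains; and $x H^\circ = H^\circ$.  If $z \in H$ then $x^{-n} z \in H$ tends
to $0$, so $x^{-n} z \in H^\circ$ for large $n$, so $z \in H^\circ$.  Thus,
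$H$ is a linear subspace invariant under $x$, and therefore an ideal of $V_B$.
Since $V_B$ is a product of fields, $H$ is the kernel of $\pr\colon V_B \to
V_{B_1}$ for some subbase $B_1$.

By~(\ref{eq:absorb}), the closed set $Z_n(B)$ is a union of fibres of this
projection.  Its image is therefore closed, and $Z_n(B) = \pr^{-1} Z_n(B_1)$.
Putting $n = 0$ gives~(\ref{item:cl-formula}).  Intersecting over $n$ gives
$H(B_1) = \{0\}$, which is~(\ref{item:cl-isolated}).  Finally, for any subbase
$B'$, projection maps $H(B)$ into $H(B')$.  So if $H(B') = \{0\}$ then all the
elements of $H(B)$ vanish on $B'$, which means that $B' \sub B_1$.
\done
\end{proof}

For a single non-real $\beta$, this says that either $0$ is isolated in
$Y_m(\beta)$ or $Y_m(\beta)$ is dense.


\section{Counting sums}
\label{sec:counting}

Fix a nonempty base $B$.  For $k \geq 0$ and $n \geq 1$, put
\[
X_{k, n} = \Bigl\{ \sum_{j = 0}^{n - 1} a_j x^j \Bigm|
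a_j \in \{0, \ldots, k\} \Bigr\}.
\]
This is a set of points of $V_B$, so sums that happen to be equal are counted
once.  We have
\begin{equation}
\label{eq:identities}
X_{k, n} + X_{k', n} = X_{k + k', n},
\qquad
X_{m, n} - X_{m, n} \sub Y_m,
\qquad
x^n T_k = X_{k, n} + T_k.
\end{equation}
We will compare $|X_{k, n}|$ with $M^n$.

\minihead{Volume estimates}

\begin{lemma}[Covering and packing]
\label{lemma:volume}
\mbox{}
\begin{enumerate}
\item \label{item:covering}
If $T_k$ has positive volume then $|X_{k, n}| \geq M^n$ for all $n$.
\item \label{item:packing}
If $0$ is isolated in $Y_m$ then there is a constant $C$ such that $|X_{m, n}|
\leq C M^n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{item:covering}), take volumes in the last identity
of~(\ref{eq:identities}).  For~(\ref{item:packing}), choose $\varepsilon > 0$
such that $Y_m \cap U_{2\varepsilon} = \{0\}$.  The balls of radius
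$\varepsilon$ about the points of $X_{m, n}$ are disjoint.  They lie in
$x^n(T_m + U_\varepsilon)$, since $x^{-n} X_{m, n} \sub T_m$ and $x^{-n}
U_\varepsilon \sub U_\varepsilon$.  So we may take $C = \vol(T_m +
U_\varepsilon)/\vol(U_\varepsilon)$.
\done
\end{proof}

\minihead{Large digits}

The next lemma is the only place where the failure of the Pisot condition is
used.  We can afford to be wasteful with the height.

\begin{lemma}[Accumulation]
\label{lemma:steer}
Suppose that $B$ is not Pisot, and let $k \geq 2 + 2L(P)$ be an integer.  Then
some bounded subset of $V_B$ contains infinitely many points of $Y_k$.
\end{lemma}

\begin{proof}
There are two cases.  In the first, some $\beta \in B$ is not an algebraic
integer; we then put $\gamma = 1$.  In the second, some algebraic integer
$\beta \in B$ has a conjugate $\gamma \notin B$ with $|\gamma| \geq 1$.

Write $P = t^d + p_1 t^{d - 1} + \cdots + p_d$, and put $p_i = 0$ for $i > d$.
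Define polynomials $P_i$ by
\[
P_0 = 1,
\qquad
P_i = t P_{i - 1} + p_i,
\]
so that $P_i = t^{i - d} P$ for $i \geq d$.  Put $g_0 = 1$, and recursively
choose real numbers $g_1, g_2, \ldots$ such that
\[
1 \leq |g_n| < 2,
\qquad
g_n \re(\gamma^{-n}) \geq 0,
\qquad
a_n := g_n + \sum_{i = 1}^n p_i g_{n - i} \in \Z.
\]
This can be done because each of the intervals $[1, 2)$ and $(-2, -1]$ meets
every coset of $\Z$.  Note that $|a_n| \leq k$.  Now put
\[
f_n = \sum_{i = 0}^n g_{n - i} P_i.
\]
Then $f_0 = 1$ and $f_n = t f_{n - 1} + a_n$, so $f_n$ is a monic integer
polynomial of degree $n$ and height at most $k$.  Since $P_i(x) = 0$ for $i
\geq d$, the points $f_n(x) \in Y_k$ are bounded.  It remains to prove that
$f_n(\beta)$ takes infinitely many values.

In the first case the values $f_n(\beta)$ are all different, because $f_n -
f_{n'}$ is a monic integer polynomial whenever $n > n'$.

In the second case,
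\[
f_{n + d}(\gamma)
=
P(\gamma)\, \gamma^n \sum_{j = 0}^n g_j \gamma^{-j} + O(1)
\]
with $P(\gamma) \neq 0$, and by the choice of signs,
\[
\Bigl| \gamma^n \sum_{j = 0}^n g_j \gamma^{-j} \Bigr|
\geq
|\gamma|^n \sum_{j = 0}^n |\re(\gamma^{-j})|.
\]
The right-hand side tends to infinity.  This is clear if $|\gamma| > 1$.  If
$|\gamma| = 1$, the identity $\re(\gamma^{-2j}) = 2 (\re(\gamma^{-j}))^2 - 1$
shows that the terms of the sum do not tend to $0$.  So $f_n(\gamma)$ takes
infinitely many values, and therefore so does its conjugate $f_n(\beta)$.
\done
\end{proof}

A cluster in one place can be copied all over the space, at the cost of some
more digits.

\begin{propn}[Too many sums]
\label{propn:growth}
If $B$ is not Pisot then there is an integer $h \geq 1$ such that $|X_{h,
n}|/M^n \to \infty$ as $n \to \infty$.
\end{propn}

\begin{proof}
Take $k$ as in Lemma~\ref{lemma:steer}, and $R$ such that $Y_k \cap U_R$ is
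infinite.  The attractor $T_k$ has positive volume by
Theorem~\ref{thm:heights}(\ref{item:length}), whose proof
in~\S\ref{sec:attractors} is independent of the present section.

Let $E_n$ be a maximal subset of $X_{k, n}$ whose points are more than $2R$
apart.  Then $X_{k, n} \sub E_n + U_{2R}$, so $x^n T_k \sub E_n + U_{2R} +
T_k$.  Hence
\[
|E_n| \geq c M^n,
\qquad
\textrm{where } c = \vol(T_k)/\vol(U_{2R} + T_k) > 0.
\]

Now let $S$ be any finite subset of $Y_k \cap U_R$.  The translates $S + e$
($e \in E_n$) are disjoint.  For all large $n$, the points of $S + E_n$ are
values of polynomials of degree less than $n$ with coefficients in $\{-k,
\ldots, 2k\}$.  So $S + E_n$ lies in a translate of $X_{3k, n}$, giving
\[
|X_{3k, n}| \geq c\, |S|\, M^n.
\]
Since $|S|$ is arbitrary, we may take $h = 3k$.
\done
\end{proof}


\section{One more digit}
\label{sec:digit}

The link between small and large digits is the following classical inequality.
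For us it is essential that the bound depends on the sets only through $K$ and
$|A|$, and that $E$ is allowed to be much smaller than $A$.

\begin{thm}[Pl\"unnecke]
\label{thm:plunnecke}
Let $A$ and $E$ be nonempty finite subsets of an abelian group, with $|A + E|
\leq K|A|$.  Then $|E^{(h)}| \leq K^h |A|$ for all $h \geq 1$.
\end{thm}

\begin{proof}
See~\cite{Pet} or~\cite[\S 6.5]{TV}.
\done
\end{proof}

\begin{propn}[Separation implies Pisot]
\label{propn:separation}
Let $B$ be a nonempty base satisfying hypothesis~(\ref{item:digit})
or~(\ref{item:square}) of Theorem~\ref{thm:main}.  If $0$ is isolated in
$Y_m(B)$ then $B$ is Pisot.
\end{propn}

\begin{proof}
Take $C$ as in Lemma~\ref{lemma:volume}(\ref{item:packing}).  By
Proposition~\ref{propn:growth}, it is enough to show that for each $h \geq 1$,
the ratio $|X_{h, n}|/M^n$ does not tend to infinity.

Assume~(\ref{item:digit}), and put $A = X_{m - 1, n}$ and $E = X_{1, n}$.
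Then $A + E = X_{m, n}$, so Lemma~\ref{lemma:volume} gives
\[
M^n \leq |A| \leq |A + E| \leq C M^n \leq C|A|.
\]
Since $E^{(h)} = X_{h, n}$, Pl\"unnecke's inequality gives $|X_{h, n}| \leq
C^{h + 1} M^n$.

Now assume~(\ref{item:square}).  We may identify $V_{B^2}$ with $V_B$, the
role of $x$ being played by $x^2$.  Put
\[
A = \Bigl\{ \sum_{j = 0}^{n - 1} a_j x^{2j} \Bigm|
a_j \in \{0, \ldots, m\} \Bigr\}.
\]
Then $A + xA = X_{m, 2n}$.  Applying
Lemma~\ref{lemma:volume}(\ref{item:covering}) to $B^2$, we get
\[
M^{2n} \leq |A| \leq |A + xA| \leq C M^{2n} \leq C|A|.
\]
By Pl\"unnecke's inequality, $|A + A| = |xA + xA| \leq C^2 |A|$.  So the set
$E = A \cup xA$ satisfies $|A + E| \leq (C^2 + C)|A|$.  Since $X_{h, 2n} \sub
E^{(2h)}$, a second application gives
\[
|X_{h, 2n}| \leq (C^2 + C)^{2h}\, C M^{2n},
\]
as required.
\done
\end{proof}

\begin{prooflike}{Proof of Theorem~\ref{thm:main}}
Take $B_1$ as in Proposition~\ref{propn:closure}.  Projection maps the
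attractors of a base onto those of any subbase, and maps compact sets of
positive volume to sets of positive volume.  So if $B_1$ is nonempty, it
inherits the hypothesis on $B$.  By Proposition~\ref{propn:separation}, $B_1$
is Pisot; that is, $B_1 \sub B_0$.

By Lemma~\ref{lemma:pisot}, $Y_m(B_0)$ is closed and $0$ is isolated in it.
Hence $B_0 \sub B_1$ by
Proposition~\ref{propn:closure}(\ref{item:cl-largest}), and the formula for
the closure is Proposition~\ref{propn:closure}(\ref{item:cl-formula}).  The
closure is therefore the product of a discrete subset of $V_{B_0}$ with the
whole of $V_{B \setminus B_0}$, and the last sentence of the theorem follows.
\done
\end{prooflike}


\section{Attractors with interior}
\label{sec:attractors}

Here we prove Theorem~\ref{thm:heights}.  It is convenient to centre the
digits, so put
\[
D = \{0, \ldots, m - 1\} - \tfrac{m - 1}{2}
= \bigl\{ a \in \tfrac{m - 1}{2} + \Z \bigm| |a| < \tfrac{m + 1}{2} \bigr\}.
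\]
The set $T$ of sums $\sum_{j \geq 1} a_j x^{-j}$ with $a_j \in D$ is a
translate of $T_{m - 1}$.  We show that it contains a neighbourhood of $0$.

\minihead{A bound by the coefficients}

\begin{prooflike}{Proof of Theorem~\ref{thm:heights}(\ref{item:length})}
Write $Q = t^e + q_1 t^{e - 1} + \cdots + q_e$.  Put $Q_0 = 1$ and $Q_i = t
Q_{i - 1} + q_i$ for $1 \leq i \leq e$, so that $Q_e(x) = Q(x) = 0$.  Let
\[
K = \Bigl\{ \sum_{i = 0}^{e - 1} c_i Q_i(x) \Bigm| |c_i| \leq \tfrac{1}{2}
\Bigr\}.
\]
This is a compact neighbourhood of $0$, since $Q_0(x), \ldots, Q_{d - 1}(x)$
is a basis of $V_B$.

For $z = \sum c_i Q_i(x) \in K$, we have
\[
xz = s + \sum_{i = 1}^{e - 1} c_{i - 1} Q_i(x),
\qquad
\textrm{where }
s = -\sum_{i = 0}^{e - 1} c_i q_{i + 1}.
\]
Since $|s| \leq L(Q)/2 \leq m/2$, there is some $a \in D$ with $|s - a| \leq
1/2$, and then $xz - a \in K$.  Repeating this gives $a_1, a_2, \ldots \in D$
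such that $z - \sum_{j \leq n} a_j x^{-j} \in x^{-n} K$ for all $n$.  Hence $z
\in T$.
\done
\end{prooflike}

The infimum of $1 + L(Q)$ over all monic multiples $Q$ is known as the reduced
length of $P$~\cite{Dub}.

\minihead{A bound by the product of the moduli}

In high dimensions $L(P)$ can be exponentially larger than $M$.  The remedy is
to trade $P$ for a Blaschke product, whose coefficients are under control in
the Euclidean norm.  To pass from there to the maximum norm we use the
following lemma, proved in Appendix~\ref{app:rounding}.

\begin{lemma}[Rounding]
\label{lemma:rounding}
Let $u_1, \ldots, u_n \in \R^N$ have Euclidean norm at most $1$, and let
$\theta_j\colon \R^{j - 1} \to \R$ be any functions $(1 \leq j \leq n)$.  Then
there are real numbers $y_1, \ldots, y_n$ such that
\begin{equation}
\label{eq:cosets}
y_j \in \theta_j(y_1, \ldots, y_{j - 1}) + \Z
\qquad
(1 \leq j \leq n)
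\end{equation}
and $\sum y_j u_j \in [-\pi, \pi]^N$.
\end{lemma}

\begin{prooflike}{Proof of Theorem~\ref{thm:heights}(\ref{item:mahler})}
Choose $\delta > 0$ with $\pi M + \delta < (m + 1)/2$.  The points
\[
z = \sum_{j = 1}^d b_j x^{-j}
\qquad
(b_j \in \R,\ |b_j| \leq \delta)
\]
form a neighbourhood of $0$.  Fix one, and put $b_j = 0$ for $j > d$.  It is
enough to find real numbers $c_1, c_2, \ldots$ such that
\begin{align}
\textstyle\sum_j c_j \beta^{-j} &= 0 &&\textrm{for all } \beta \in B,
\label{eq:null} \\
|c_j| &\leq \pi M &&\textrm{for all } j,
\label{eq:small} \\
b_j + c_j &\in \tfrac{m - 1}{2} + \Z &&\textrm{for all } j.
\label{eq:integral}
\end{align}
For then $b_j + c_j \in D$ and $z = \sum (b_j + c_j) x^{-j} \in T$.

Consider
\[
\Phi(w) = \prod_{\beta \in B} \frac{1 - \beta w}{w - \beta}.
\]
This function is holomorphic on a neighbourhood of the closed unit disc, it
vanishes at each point $1/\beta$, and $\Phi(0) = \pm 1/M$.  Since $B$ is
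closed under conjugation, $\Phi$ has real Taylor coefficients and has modulus
$1$ on the unit circle.  By Parseval's identity, the squares of its
coefficients sum to $1$.

Fix $n$.  Given real $y_1, \ldots, y_n$, define $(c_j)$ by
\[
\sum_{j \geq 1} c_j w^j = M \Phi(w) \sum_{j = 1}^n y_j w^j.
\]
Then~(\ref{eq:null}) holds.  For $j \leq n$, the number $c_j$ is $\pm y_j$
plus a linear combination of $y_1, \ldots, y_{j - 1}$.  So
conditions~(\ref{eq:integral}) for $j \leq n$ have the form~(\ref{eq:cosets}).
Let $N \geq n$, and let $u_j \in \R^N$ consist of the coefficients of $w,
\ldots, w^N$ in $w^j \Phi(w)$.  Lemma~\ref{lemma:rounding} provides $y_1,
\ldots, y_n$ such that~(\ref{eq:integral}) holds for $j \leq n$
and~(\ref{eq:small}) holds for $j \leq N$.

We finish by taking two limits.  The numbers $y_1, \ldots, y_n$ are fixed
linear functions of $c_1, \ldots, c_n$, so they stay bounded as $N \to
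\infty$.  A limit point gives a sequence $(c_j)$ satisfying~(\ref{eq:null})
and~(\ref{eq:small}) in full, and~(\ref{eq:integral}) for $j \leq n$.  Now let
$n \to \infty$ along a subsequence for which every $c_j$ converges.  The limit
satisfies~(\ref{eq:small}) and~(\ref{eq:integral}), and it
satisfies~(\ref{eq:null}) by dominated convergence.
\done
\end{prooflike}


\section{Examples}
\label{sec:examples}

\minihead{The plane}

For height $1$ we use two published results.  Hare and Sidorov~\cite{HS}
proved that if $N$ is a contracting real $d \times d$ matrix with $|\det N|
\geq 2^{-1/d}$, and $u$ is a cyclic vector for $N$, then the set of sums
$\sum_{j \geq 0} \pm N^j u$ has nonempty interior.  Smyth~\cite{Smy} proved
that if $\alpha$ is a nonzero algebraic integer not conjugate to $1/\alpha$,
then the product of $\max(1, |\alpha'|)$ over the conjugates $\alpha'$ of
$\alpha$ is at least the real root $1.3247\ldots$ of $t^3 - t - 1$.

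\begin{prooflike}{Proof of Theorem~\ref{thm:plane}}
Let $B = \{\beta, \bar\beta\}$.  Its only nonempty subbase is itself, and it
is Pisot just when $\beta$ is a complex Pisot number.  Since $L(P) = |\beta|^2
+ |\beta + \bar\beta|$, part~(\ref{item:plane-large}) follows from
Theorems~\ref{thm:main} and~\ref{thm:heights}.

For~(\ref{item:plane-small}), we first check that $\beta$ is not a complex
Pisot number.  Suppose that it is.  Since $|\beta|^2 \leq 2^{1/4} < 1.3$,
Smyth's theorem implies that $\beta$ is conjugate to $1/\beta$.  The set of
its conjugates is then closed under inversion, and must be $\{\beta,
\bar\beta, 1/\beta, 1/\bar\beta\}$.  So $\beta + 1/\beta$ is a non-real
quadratic integer, and its imaginary part has absolute value at least
$\sqrt{3}/2$.  But that absolute value is at most $|\beta| - 1/|\beta| < 0.2$,
a contradiction.

Suppose that $\beta^2$ is not real.  Multiplication by $\beta^{-2}$ on $\C$
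has cyclic vector $1$ and determinant $|\beta|^{-4} \geq 2^{-1/2}$.  By the
theorem of Hare and Sidorov, $T_1(B^2)$ has nonempty interior.  So
Theorem~\ref{thm:main}(\ref{item:square}) applies.

Otherwise, $\beta^2 = -q$ with $1 < q \leq 2^{1/4}$.  Separating even and odd
powers gives $Y_1(\beta) = Y_1(q) + \beta Y_1(q)$.  The base $\{q\}$ is not
Pisot, since $B$ is not.  Also $T_1(\{q^2\})$ has nonempty interior, by
Theorem~\ref{thm:heights}(\ref{item:length}) and the inequality $q^2 \leq 2$.
So $Y_1(q)$ is dense in $\R$ by Theorem~\ref{thm:main}(\ref{item:square}), and
$Y_1(\beta)$ is dense in $\C$.
\done
\end{prooflike}

\begin{example}{No exact coincidences}
Suppose that $\beta$ is non-real, that $1 < |\beta|^2 < m + 1$, and that
$\beta$ is not a root of any nonzero integer polynomial of height at most $m$.
Then $|X_{m, n}| = (m + 1)^n$.  By
Lemma~\ref{lemma:volume}(\ref{item:packing}) and
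Proposition~\ref{propn:closure}, $Y_m(\beta)$ is dense.  This is the
pigeonhole argument of the Introduction, and it is why the case left open
there concerns only algebraic numbers.
\end{example}

\begin{example}{A quartic unit}
The polynomial $t^4 - t - 1$ has real roots $\gamma \approx 1.221$ and
$\gamma' \approx -0.724$, and non-real roots $\beta, \bar\beta \approx -0.248
\pm 1.034i$.  The previous example says nothing about $\beta$, at any height.
But $|\beta| \approx 1.063 < 2^{1/8}$, so $Y_1(\beta)$ is dense in $\C$.  By
contrast, the base $\{\beta, \bar\beta, \gamma\}$ is Pisot, and all of its
spectra are discrete in $\C \times \R$.
\end{example}

\minihead{Several numbers}

\begin{example}{A mixed closure}
Let $B = \{\varphi, \sqrt{2}\}$, where $\varphi$ is the golden ratio.  Then
$B_0 = \{\varphi\}$ and $L(P) \approx 5.32$.  So for all $m \geq 6$, the
closure of $Y_m(B)$ is $Y_m(\varphi) \times \R$, a discrete family of parallel
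lines.
\end{example}

\begin{example}{Many numbers near $1$}
Let $B$ consist of $d$ real numbers in the interval $(1, 1 + 1/d]$.  Then
$L(P) > 2^d - 1$, whereas $2\pi M < 2\pi e < 18$.  So
Theorem~\ref{thm:main} describes the closure of $Y_m(B)$ for all $m \geq 17$,
however large $d$ may be.
\end{example}

\begin{example}{Sharpness}
Let $B$ be the set of $d$th roots of a transcendental number $q > m + 1$.  It
has no nonempty Pisot subbase, and $L(P) = M = q$.  In the basis $1, x,
\ldots, x^{d - 1}$, the spectrum $Y_m(B)$ is $Y_m(q)^d$, in which $0$ is
isolated by Lemma~\ref{lemma:low}.  Since $q$ can be arbitrarily close to $m +
1$, this shows in every dimension that the sufficient condition $m \geq L(Q)$
cannot be improved by more than one digit, and that the constant $2\pi$ cannot
be replaced by anything less than $1$.
\end{example}


\appendix

\section{Appendix: Rounding}
\label{app:rounding}

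We deduce Lemma~\ref{lemma:rounding} from a statement that involves no norm on
the underlying space, and is therefore better suited to induction.

\begin{lemma}[Rounding in a convex set]
\label{lemma:convex}
Let $W$ be a finite-dimensional real vector space, $K \sub W$ a compact convex
set, and $\rho$ a probability density on $W$ vanishing outside $K$, with
barycentre $\mu$.  Let $u_1, \ldots, u_n \in W$ satisfy
\begin{equation}
\label{eq:shift}
\| \rho(\,\cdot + s u_j) - \rho \|_1 \leq |s|
\qquad
(s \in \R,\ 1 \leq j \leq n).
\end{equation}
Then for any functions $\theta_j\colon \R^{j - 1} \to \R$, there are $y_1,
\ldots, y_n$ satisfying~(\ref{eq:cosets}) such that $\mu + \sum y_j u_j \in
K$.
\end{lemma}

\begin{proof}
We use induction on $n$.  For $n = 0$ the assertion is that $\mu \in K$.  Let
$n \geq 1$.  If $u_n = 0$ then the inductive step is trivial.  Otherwise,
write $W = W' \times \R$ in such a way that $u_n = (0, 1)$, and write $z'$ for
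the projection to $W'$ of a point $z \in W$.

For $v$ in the projection $K'$ of $K$, let $\ell(v)$ be the length of the
closed interval $\{ s \mid (v, s) \in K \}$.  The function $\ell$ is concave
and upper semicontinuous, so
\[
K^* = \{ (v, s) \mid v \in K',\ 0 \leq s \leq \ell(v) \}
\]
is compact and convex.  For each $v$, let $\rho^*(v, \cdot)$ be the decreasing
rearrangement of $\rho(v, \cdot)$ on $(0, \infty)$, extended by zero.  Then
$\rho^*$ is a probability density vanishing outside $K^*$.  It has the same
marginal on $W'$ as $\rho$, so its barycentre is $(\mu', \lambda)$ for some
$\lambda$.

We claim that $\lambda \geq 1$.  Let $f \geq 0$ be an integrable function on
$\R$ with compact support, and for $\varepsilon > 0$ let $f_\varepsilon(s)$ be
its mean over $[s, s + \varepsilon]$.  Then $f_\varepsilon$ is absolutely
continuous and compactly supported, with derivative $(f(\,\cdot + \varepsilon)
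- f)/\varepsilon$.  Hence
\[
2 \max f_\varepsilon \leq \| f(\,\cdot + \varepsilon) - f \|_1 / \varepsilon.
\]
Moreover, $f_\varepsilon \to f$ almost everywhere as $\varepsilon \to 0$.
Apply this to each function $\rho(v, \cdot)$.  By Fatou's lemma
and~(\ref{eq:shift}) for $u_n$,
\[
\int_{W'} \esssup_s \rho(v, s) \, dv \leq \tfrac{1}{2}.
\]
So under $\rho^*$, the last coordinate is nonnegative and has density at most
$1/2$.  Its mean $\lambda$ is therefore at least $\int_0^2 (1 - s/2)\, ds =
1$, as claimed.

Decreasing rearrangement does not increase $L^1$-distances, and it gives the
same result on a function as on its translates.  Using this on each line
parallel to $u_n$, we see that $\rho^*$ satisfies~(\ref{eq:shift}) for the
vectors $(u_j', 0)$, $j < n$.  By induction, there are $y_1, \ldots, y_{n -
1}$ satisfying the first $n - 1$ conditions of~(\ref{eq:cosets}) such that the
point $z = \mu + \sum_{j < n} y_j u_j$ has $(z', \lambda) \in K^*$.  Thus,
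$\ell(z') \geq 1$.  In other words, $\{ y \in \R \mid z + y u_n \in K \}$ is a
closed interval of length at least $1$.  It meets every coset of $\Z$, so we
can choose $y_n$ as required.
\done
\end{proof}

\begin{prooflike}{Proof of Lemma~\ref{lemma:rounding}}
Let $K = [-\pi, \pi]^N$.  Put $\psi(z) = \prod_{i = 1}^N \pi^{-1/2}
\cos(z_i/2)$ on $K$, and $\psi = 0$ elsewhere.  Then $\rho = \psi^2$ is a
continuously differentiable probability density with barycentre $0$.  The
partial derivatives of $\psi$ are orthogonal in $L^2(K)$, and each has norm
$1/2$.  So for any vector $u$ of Euclidean norm at most $1$, the
Cauchy--Schwarz inequality gives
\[
\| \partial_u \rho \|_1 \leq 2 \|\psi\|_2 \| \partial_u \psi \|_2 \leq 1.
\]
This implies~(\ref{eq:shift}), and Lemma~\ref{lemma:convex} applies.
\done
\end{prooflike}


\begin{thebibliography}{99}

\bibitem{AK}
S.~Akiyama and V.~Komornik,
Discrete spectra and Pisot numbers,
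\emph{J. Number Theory} 133 (2013), 375--390.

\bibitem{BS}
W.~Banaszczyk and S.~J. Szarek,
Lattice coverings and Gaussian measures of $n$-dimensional convex bodies,
\emph{Discrete Comput. Geom.} 17 (1997), 283--286.

\bibitem{BV}
E.~Breuillard and P.~P. Varj\'u,
Entropy of Bernoulli convolutions and uniform exponential growth of linear
groups,
\emph{J. Anal. Math.} 140 (2020), 443--481.

\bibitem{Bug}
Y.~Bugeaud,
On a property of Pisot numbers and related questions,
\emph{Acta Math. Hungar.} 73 (1996), 33--39.

\bibitem{Dro}
V.~Drobot,
On sums of powers of a number,
\emph{Amer. Math. Monthly} 80 (1973), 42--44.

\bibitem{Dub}
A.~Dubickas,
Arithmetical properties of powers of algebraic numbers,
\emph{Bull. London Math. Soc.} 38 (2006), 70--80.

\bibitem{EJK}
P.~Erd\H{o}s, I.~Jo\'o and V.~Komornik,
Characterization of the unique expansions $1 = \sum q^{-n_i}$ and related
problems,
\emph{Bull. Soc. Math. France} 118 (1990), 377--390.

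\bibitem{EK}
P.~Erd\H{o}s and V.~Komornik,
Developments in non-integer bases,
\emph{Acta Math. Hungar.} 79 (1998), 57--83.

\bibitem{Feng}
D.-J. Feng,
On the topology of polynomials with bounded integer coefficients,
\emph{J. Eur. Math. Soc.} 18 (2016), 181--193.

\bibitem{FPPS}
C.~Frougny, M.~Pavelka, E.~Pelantov\'a and M.~Svobodov\'a,
On-line algorithms for multiplication and division in real and complex
numeration systems,
\emph{Discrete Math. Theor. Comput. Sci.} 21 (2019).

\bibitem{FP}
C.~Frougny and E.~Pelantov\'a,
Two applications of the spectrum of numbers,
\emph{Acta Math. Hungar.} 156 (2018), 391--407.

\bibitem{Gar}
A.~M. Garsia,
Arithmetic properties of Bernoulli convolutions,
\emph{Trans. Amer. Math. Soc.} 102 (1962), 409--432.

\bibitem{GFL}
S.~Guo, E.~X. Fang and J.~Lu,
Vector balancing via directional total variation,
arXiv:2609.11189 (2026).

\bibitem{HS}
K.~G. Hare and N.~Sidorov,
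Multidimensional self-affine sets: non-empty interior and the set of
uniqueness,
\emph{Studia Math.} 229 (2015), 223--232.

\bibitem{HP}
T.~Hejda and E.~Pelantov\'a,
Spectral properties of cubic complex Pisot units,
\emph{Math. Comp.} 85 (2016), 401--421.

\bibitem{KL}
S.~R. Karingula and S.~Lovett,
An elementary proof of the Koml\'os conjecture,
arXiv:2609.20979 (2026).

\bibitem{Pet}
G.~Petridis,
New proofs of Pl\"unnecke-type estimates for product sets in groups,
\emph{Combinatorica} 32 (2012), 721--733.

\bibitem{SS}
N.~Sidorov and B.~Solomyak,
On the topology of sums in powers of an algebraic number,
\emph{Acta Arith.} 149 (2011), 337--346.

\bibitem{Smy}
C.~J. Smyth,
On the product of the conjugates outside the unit circle of an algebraic
integer,
\emph{Bull. London Math. Soc.} 3 (1971), 169--175.

\bibitem{TV}
T.~Tao and V.~H. Vu,
\emph{Additive Combinatorics},
Cambridge University Press, 2006.

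\bibitem{Zai}
T.~Za\"{\i}mi,
On an approximation property of Pisot numbers II,
\emph{J. Th\'eor. Nombres Bordeaux} 16 (2004), 239--249.

\end{thebibliography}

\end{document}
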